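\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sph}{\mathbb S^{N-1}}
\setlist{nosep,leftmargin=3em}
\title{\bf A short proof of the Hamel--Nadirashvili conjecture
for the Fisher--KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every $[0,1]$-valued entire solution of a
Fisher--KPP equation with concave $C^2$ reaction, in any dimension, is a
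$C^{1,2}_{\loc}$ limit of solutions generated by finitely many planar
fronts. This was conjectured by Hamel and Nadirashvili and first proved by
Guo, Wang and Zhou. The Appell transformation turns an entire solution into a
solution of a heat equation whose absorption is concentrated near the unit
sphere. We show that this solution has a weighted initial trace, and that the
trace determines it. All speeds, critical or not, are treated at once. The
same argument identifies the entire solutions other than $1$,
homeomorphically, with the finite nonnegative measures on the closed unit
ball.
\end{abstract}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper is about solutions, defined for all time, of the Fisher--KPP
equation \cite{Fisher,KPP}
\begin{equation}\label{eq:kpp}
 u_t=\Delta u+f(u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\geq1$ and
\begin{equation}\label{eq:f}
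 f\in C^2([0,1])\text{ is concave},\qquad f(0)=f(1)=0,\qquad
 f>0\text{ on }(0,1).
\end{equation}
We write $\E$ for the set of classical solutions of \eqref{eq:kpp} with
$0\leq u\leq1$, and give it the topology of $C^{1,2}_{\loc}(\R\times\R^N)$.

The basic nonconstant elements of $\E$ are the planar fronts
$\phi_c(x\cdot\nu+ct)$, with $\nu\in\Sph$ and $c\geq c_*=2\sqrt{f'(0)}$.
The profile $\phi_c$ increases from $0$ to $1$. For $c>c_*$ it can be
normalized so that
\begin{equation}\label{eq:tail}
 \phi_c(z)\leq e^{\lambda(c)z}\quad\text{on }\R,\qquad
 \lim_{z\to-\infty}e^{-\lambda(c)z}\phi_c(z)=1,\qquad
 \lambda(c)=\frac{c-\sqrt{c^2-4f'(0)}}2;
\end{equation}
see \cite{AW,HN2001,HR}.

\subsection*{Hamel--Nadirashvili conjecture}

Hamel and Nadirashvili \cite{HN1999,HN2001} obtained many more entire
solutions by mixing fronts. Let $\mathcal M$ be the set of nonzero finite
nonnegative measures on $(\Sph\times[c_*,\infty))\cup\{\infty\}$ whose
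restriction to $\Sph\times\{c_*\}$ is a finite sum of Dirac masses. The point
$\infty$ stands for the spatially homogeneous solution. To each
$\vartheta\in\mathcal M$ they associated a solution $u_\vartheta\in\E$.

We need their construction only for measures
\begin{equation}\label{eq:atomic}
 \vartheta=\sum_{i=1}^m a_i\delta_{(\nu_i,c_i)},\qquad
 m\geq1,\quad a_i>0,\quad \nu_i\in\Sph,\quad c_i>c_*,
\end{equation}
and we recall it in this case (see \cite[Section~3]{HN2001}, or
\cite[Section~1]{HR} for $N=1$). Put $M=\sum_ia_i$,
$z_i=x\cdot\nu_i+c_i(t+\ln M)$, and
\begin{equation}\label{eq:barriers}
 \underline u_\vartheta=\sum_{i=1}^m\frac{a_i}M\,\phi_{c_i}(z_i),\qquad
 \overline u_\vartheta=\sum_{i=1}^m\frac{a_i}M\,e^{\lambda(c_i)z_i}.
\end{equation}
By concavity, $\underline u_\vartheta$ is a subsolution of \eqref{eq:kpp}.
The function $\overline u_\vartheta\geq\underline u_\vartheta$ solves the
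equation linearized at $0$, and $f(q)\leq f'(0)q$. Hence the solutions that
start from $\underline u_\vartheta(-n,\cdot)$ at time $-n$ increase with $n$
and stay below $\overline u_\vartheta$. Their limit is $u_\vartheta$, so that
\begin{equation}\label{eq:squeeze}
 \underline u_\vartheta\leq u_\vartheta\leq\overline u_\vartheta.
\end{equation}

It is proved in \cite{HN2001} that $u\in\E\setminus\{0\}$ equals some
$u_\vartheta$ if $u(t,\cdot)\to0$ uniformly in
$\{|x|\leq(c_*+\varepsilon)|t|\}$ as $t\to-\infty$, for some
$\varepsilon>0$. The conjecture is that, with no such assumption, $\E$ is the
closure of $\{u_\vartheta:\vartheta\in\mathcal M\}$.

Guo, Wang and Zhou \cite{GWZ} recently proved this. Starting from Li--Yau
estimates, they define a nonlinear addition and scalar multiplication on
entire solutions and obtain a vector lattice. Kakutani's theorem then splits
a solution into a critical and a subcritical part. The two parts are
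classified separately, the critical one with the help of a radial barrier.
The proof below needs none of these steps and uses no result of \cite{GWZ}.

\subsection*{The closure theorem}

\begin{theorem}\label{thm:closure}
Assume \eqref{eq:f}. For every $u\in\E$ there are measures
$\vartheta_k\in\mathcal M$ of the form \eqref{eq:atomic} such that
\[
 u_{\vartheta_k}\to u\quad\text{in }C^{1,2}_{\loc}(\R\times\R^N)
 \quad\text{as }k\to\infty.
\]
\end{theorem}

This contains \cite[Theorem~1.1]{GWZ}, where critical fronts and the
homogeneous solution are also allowed in the approximants. Since $\E$ is
closed, the conjecture follows.

The substitution $u(t/f'(0),x/\sqrt{f'(0)})$ replaces $f$ by $f/f'(0)$. It
preserves the normalization \eqref{eq:tail} and the weights $a_i/M$, and it
replaces $M$ by $M^{f'(0)}$. It therefore maps the solutions $u_\vartheta$
with $\vartheta$ as in \eqref{eq:atomic} onto the corresponding family for
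the new equation. \emph{From now on we assume $f'(0)=1$, so that $c_*=2$.}

\subsection*{Entire solutions and measures on the closed unit ball}

Let $B$ be the open unit ball of $\R^N$. We obtain
Theorem~\ref{thm:closure} together with a parametrization of all entire
solutions.

\begin{theorem}\label{thm:classification}
For each $u\in\E\setminus\{1\}$ there is a finite nonnegative Borel measure
$\mu_u$ on $\overline B$ such that, for all $\chi\in C(\overline B)$,
\begin{equation}\label{eq:mu}
 \int\chi\,d\mu_u=\lim_{T\to\infty}\int_{|x|<2T}
 \chi\Bigl(\frac x{2T}\Bigr)\Bigl(1-\frac{|x|^2}{4T^2}\Bigr)
 \frac{e^{T-|x|^2/(4T)}}{(4\pi T)^{N/2}}\,u(-T,x)\,dx.
\end{equation}
The map $u\mapsto\mu_u$ is a homeomorphism from $\E\setminus\{1\}$ onto the
set of all finite nonnegative Borel measures on $\overline B$, with the weak
topology. Moreover, $u\leq\tilde u$ if and only if
$\mu_u\leq\mu_{\tilde u}$.
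\end{theorem}

We call $\mu_u$ the \emph{trace} of $u$. A front with direction $\nu$ and
speed $c$ has as its trace a point mass at $\lambda(c)\nu$; see
Lemma~\ref{lem:atomic} and Remark~\ref{rem:examples}. Thus
Theorem~\ref{thm:closure} expresses the density of finite atomic measures.

The idea of the proof is the following. In the variables $s=1/(4|t|)$ and
$y=x/(2|t|)$, the remote past becomes the initial time $s=0$, and the cone
$|x|<2|t|$ becomes the cylinder over $B$. After division by a Gaussian
factor, $u$ solves a heat equation with absorption. The solution is
negligible outside $B$, and the absorption is negligible except in a layer of
width $s^{5/6}$ around $\partial B$. This layer is much thinner than the
diffusion length $s^{1/2}$, so the absorption acts like a Dirichlet condition
on $\partial B$. The trace $\mu_u$ is the initial datum of this Dirichlet
problem, weighted by $1-|y|^2$.

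Several ingredients come from earlier work. Gaussian averages like
\eqref{eq:mu}, without the factor $1-|x|^2/(4T^2)$, are used for noncritical
solutions in \cite{HN2001} and \cite[Section~3]{GWZ}. That factor plays the
role of the linear weight in the derivative martingale of Lalley and Sellke
\cite{LS}; see also \cite{CCSZ}. The Appell transformation is a classical
tool for ancient caloric functions \cite{Widder}, and Gallay and Scheel
\cite{GS} apply it to Burgers' equation. Replacing the KPP nonlinearity by a
Dirichlet condition on a moving boundary goes back to G\"artner
\cite{Gartner}, and our subsolution \eqref{eq:W} is a variant of the one of
Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}. Related classification
problems are reduced to harmonic functions of killed processes in
\cite{AM,BGKM}. Initial traces for heat equations with absorption are studied
by Marcus and V\'eron \cite{MV}. For the linear Dirichlet problem in a
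cylinder, Hui \cite{Hui} represents solutions by an interior measure and a
measure on the corner; this is the linear model for
Theorem~\ref{thm:classification}. The results in this paragraph are not used
in the proofs.

\subsection*{Notations and organization}

Set
\[
 F(q)=q-f(q),\qquad \rho(y)=1-|y|^2,\qquad
 G_s(y)=(4\pi s)^{-N/2}e^{-|y|^2/(4s)},\qquad \gamma=\tfrac56,
\]
and write $r_\pm=\max\{\pm r,0\}$. By \eqref{eq:f}, $F$ is nondecreasing on
$[0,1]$, and there is $\Lambda\geq1$ with
\begin{equation}\label{eq:F}
 0\leq F(q)\leq\min\{1,\Lambda q^2\}\qquad\text{for }0\leq q\leq1.
\end{equation}
For $0<\theta<1$, let $\E_\theta=\{u\in\E:u(0,0)\leq\theta\}$. By the strong
maximum principle and uniqueness for the Cauchy problem, every
$u\in\E\setminus\{1\}$ lies in some $\E_\theta$. The letters $C$ and $K$
denote large constants that depend only on $N$, $f$ and $\theta$ and may
change from line to line. Integrals with no domain indicated are over $\R^N$.
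The Dirichlet heat semigroup of a ball $D$ is denoted by $P^D_s$.

Besides \eqref{eq:tail}, the maximum principle and the smoothness of $P^D_s$
up to the boundary, we use three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Interior estimates.} The set $\E$ is compact, and $u_t$,
$\nabla u$, $\nabla^2u$ are bounded for $u\in\E$.
\item \emph{Harnack inequality} \cite{AS}. A nonnegative entire solution of
$u_t=\Delta u+b(t,x)u$ with $|b|\leq1$ satisfies
$u(t,x)\leq C(N)\,u(t+1,x')$ whenever $|x-x'|\leq1$. This applies to every
$u\in\E$.
\item \emph{Hair-trigger effect} \cite{AW}. A solution of the Cauchy problem
for \eqref{eq:kpp} whose initial datum is continuous, $[0,1]$-valued and not
identically zero tends to $1$ locally uniformly as $t\to+\infty$.
\end{enumerate}

Section~\ref{sec:appell} proves a Gaussian upper bound and carries out the
Appell transformation. Section~\ref{sec:trace} constructs the trace and shows
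that it determines the solution. Section~\ref{sec:closure} computes the trace
of $u_\vartheta$ and proves the two theorems.

\section{Reduction to a heat equation with absorption}\label{sec:appell}

We first show that an entire solution other than $1$ is small inside the cone
$|x|<2|t|$ for $t<0$. We then express this bound in the Appell variables,
where it confines the absorption to a thin layer.

\subsection{A Gaussian upper bound}

The following bound loses a power of $T$. The size of that power will not
matter.

\begin{lemma}\label{lem:gauss}
Every $u\in\E_\theta$ satisfies
\begin{equation}\label{eq:gauss}
 u(-T,x)\leq C(1+T)^Ke^{-T+|x|^2/(4T)}
 \qquad\text{for }T>0,\ x\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u>0$. Apply (F2) between the times $t_0$ and $t_0+1$. Then use
that $u$ is a supersolution of the heat equation, and that
$\int_BG_2(x-z)\,dz\geq C^{-1}e^{-|x|^2/8}$. This gives
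\begin{equation}\label{eq:seed}
 u(t_0+3,x_0+x)\geq C^{-1}u(t_0,x_0)\,e^{-|x|^2/8}
 \qquad\text{for all }t_0,\ x_0,\ x.
\end{equation}

\emph{Step 1: the bound $u(t_0,0)\leq Ce^{t_0/2}$.}
Take the ball centered at $0$ whose principal Dirichlet eigenvalue is $1/4$.
Let $\omega$ be its principal eigenfunction, with $\max\omega=1$, extended by
zero. Put $\eta=1/(4\Lambda)$, so that $f(q)\geq\frac34q$ on $[0,\eta]$. Then
$ae^{t/2}\omega$ is a subsolution as long as $ae^{t/2}\leq\eta$. By
\eqref{eq:seed}, $u(t_0+3,\cdot)\geq a\omega$ with
$a=C^{-1}u(t_0,0)\leq\eta$. Hence
\[
 u(t_1,\cdot)\geq\eta\omega,\qquad\text{where }t_1=t_0+3+2\ln(\eta/a).
\]
By (F3), there is $T_\theta$, depending only on $N$, $f$ and $\theta$, such
that $u(t,0)>\theta$ for all $t\geq t_1+T_\theta$. Since $u(0,0)\leq\theta$,
we have $t_1+T_\theta>0$, which gives $a\leq Ce^{t_0/2}$.

\emph{Step 2: a lower bound along rays.}
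We claim that, for $\tau\geq1$ and $|x_1-x_0|\leq2\tau$,
\begin{equation}\label{eq:ray}
 u(t_0+\tau+2,x_1)\geq C^{-1}\tau^{-N/2-2}
 \min\bigl\{1,\ u(t_0,x_0)\,e^{\tau-|x_1-x_0|^2/(4\tau)}\bigr\}.
\end{equation}
Write $x_1-x_0=2\kappa\tau\nu$ with $0\leq\kappa\leq1$ and $\nu\in\Sph$. For
$1\leq t\leq\tau$, set
\begin{equation}\label{eq:W}
 W(t,x)=a\,t^{-N/2-2}\,(x\cdot\nu-2\kappa t)_+\,e^{t-|x|^2/(4t)},
\end{equation}
where $a=C_0^{-1}\min\{u(t_0,x_0),e^{-(1-\kappa^2)\tau}\}$ and
$C_0\geq\Lambda$ is fixed below.

Consider the region where $z:=x\cdot\nu-2\kappa t>0$. There $te^{-t}W$ is a
linear combination of $G_t$ and $\nu\cdot\nabla G_t$, so
$W_t-\Delta W=W-W/t$. Also $|x|^2\geq z^2+4\kappa^2t^2$ and
$ze^{-z^2/(4t)}\leq\sqrt t$, so
\[
 W\leq a\,t^{-N/2-3/2}e^{(1-\kappa^2)t}\leq\frac1{\Lambda t}.
\]
By \eqref{eq:F}, $W_t-\Delta W\leq W-\Lambda W^2\leq f(W)$ in this region,
and $W$ vanishes on its lateral boundary. At $t=1$,
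\[
 W(1,x)\leq a|x|e^{1-|x|^2/4}\leq Ca\,e^{-|x-\nu|^2/8}
 \leq u(t_0+3,x_0-\nu+x)
\]
by \eqref{eq:seed}, if $C_0$ is large enough. By comparison,
$W(t,x)\leq u(t_0+2+t,x_0-\nu+x)$ for $1\leq t\leq\tau$. Taking $t=\tau$ and
$x=(2\kappa\tau+1)\nu$, we get
\[
 u(t_0+\tau+2,x_1)\geq
 a\,\tau^{-N/2-2}e^{(1-\kappa^2)\tau-\kappa-1/(4\tau)},
\]
which proves \eqref{eq:ray}.

\emph{Step 3: conclusion.}
Since $u\leq1$, it suffices to treat large $T$ and $|x|\leq2T$. Let
$\tau=T-2-(N+5)\ln T$, so that $T/2\leq\tau\leq T$. If $|x|\leq2\tau$, apply
\eqref{eq:ray} with $(t_0,x_0)=(-T,x)$ and $x_1=0$. By Step~1,
\[
 \min\bigl\{1,u(-T,x)e^{\tau-|x|^2/(4\tau)}\bigr\}
 \leq CT^{N/2+2}\,u\bigl(-(N+5)\ln T,0\bigr)\leq CT^{-1/2}<1.
\]
Thus $u(-T,x)\leq e^{-\tau+|x|^2/(4\tau)}$, and this is also true when
$|x|>2\tau$. For $|x|\leq2T$, the exponent is at most
$-T+|x|^2/(4T)+3(T-\tau)$. Since $e^{3(T-\tau)}=e^6T^{3(N+5)}$, we obtain
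\eqref{eq:gauss}.
\end{proof}

\subsection{The Appell transformation}

For $s>0$ and $y\in\R^N$, put
\[
 t=-\frac1{4s},\qquad x=\frac y{2s},\qquad
 E(s,y)=\frac{e^t}{G_s(y)}=(4\pi s)^{N/2}e^{-\rho(y)/(4s)}.
\]
The \emph{transform} of a function $u(t,x)$ is $v(s,y)=u(t,x)/E(s,y)$. Since
$G_s$ is caloric and $\nabla G_s=-yG_s/(2s)$, the chain rule gives
\[
 v_s-\Delta_yv=\frac{u_t-\Delta_xu-u}{4s^2E}.
\]
So the transform of $u\in\E$ satisfies
\begin{equation}\label{eq:v}
 v_s=\Delta v-A,\qquad A:=\frac{F(u)}{4s^2E}\geq0,\qquad
 0\leq v\leq\frac1E=(4\pi s)^{-N/2}e^{\rho/(4s)}.
\end{equation}
By (F1), $v$ and the derivatives in \eqref{eq:v} have Gaussian decay in $y$,
locally uniformly in $s>0$. We may therefore integrate by parts, and we find
\begin{equation}\label{eq:moments}
 \frac d{ds}\int v\,dy=-\int A\,dy,\qquad
 \frac d{ds}\int\rho v\,dy=-\int(2Nv+\rho A)\,dy.
\end{equation}

The next lemma says that $A$ is negligible where $|\rho|>s^\gamma$, and that
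$v$ is negligible where $\rho<-s^\gamma$.

\begin{lemma}\label{lem:layer}
If $u\in\E_\theta$ and $0<s\leq2$, then $\int v\,dy\leq Cs^{-K}$ and
\begin{equation}\label{eq:layer}
 \int|\rho|A\,dy\leq s^\gamma\int A\,dy+Cs,\qquad
 \int\rho_-v\,dy\leq s^\gamma\int v\,dy+Cs.
\end{equation}
\end{lemma}

\begin{proof}
With $T=1/(4s)$ we have $-T+|x|^2/(4T)=-\rho/(4s)$, so
Lemma~\ref{lem:gauss} gives $v\leq Cs^{-K}$. By \eqref{eq:F},
$4s^2A\leq\min\{1/E,\Lambda Ev^2\}$. Together with $v\leq1/E$, this yields
\[
 v\leq Cs^{-K}e^{-\rho_-/(4s)},\qquad A\leq Cs^{-K}e^{-|\rho|/(4s)}.
\]
The first bound gives $\int v\,dy\leq Cs^{-K}$. Since $\gamma<1$,
\[
 s^{-K}\int_{\{|\rho|>s^\gamma\}}|\rho|e^{-|\rho|/(4s)}\,dy
 \leq s^{-K}e^{-s^{\gamma-1}/8}\int|\rho|e^{-|\rho|/16}\,dy\leq Cs,
\]
and \eqref{eq:layer} follows.
\end{proof}

\section{The initial trace}\label{sec:trace}

In this section we construct $\mu_u$ as the limit of $\rho_+v(s,\cdot)\,dy$
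as $s\to0$, and we prove that it determines $u$. Both steps rest on one
linear estimate. For a nonnegative function $w(s,y)$, set
\[
 I_w(s)=\int w(s,y)\,dy,\qquad
 Q_w(s)=\int(\rho_++s^\gamma)\,w(s,y)\,dy.
\]

\subsection{A linear estimate}

We compare with the Dirichlet problem in a ball slightly larger than $B$.
The factor $s^{1/3}=s^{\gamma-1/2}$ below is the ratio of the width of the
layer to the diffusion length.

\begin{lemma}\label{lem:linear}
Let $v,\tilde v$ be the transforms of $u,\tilde u\in\E$, and let
$w=(v-\tilde v)_+$. Then $I_w$ is nonincreasing on $(0,\infty)$, and for
$0<s\leq1$,
\begin{align}
 I_w(2s)&\leq s^{-1/2}Q_w(s)+Cs,\label{eq:smoothing}\\
 Q_w(2s)&\leq(1+2s^{1/3})\,Q_w(s)+Cs.\label{eq:doubling}
\end{align}
In particular, taking $\tilde u=0$, these statements hold for $w=v$.
\end{lemma}

\begin{proof}
Since $F$ is nondecreasing and Lipschitz, $d=v-\tilde v$ solves
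$d_s-\Delta d+Vd=0$ with $0\leq V\leq Cs^{-2}$. Every nonnegative caloric
function is a supersolution of this equation. Hence
$w(s',\cdot)\leq G_{s'-s}*w(s,\cdot)$ for $s'>s$, and $I_w$ is nonincreasing.

Fix $s\in(0,1]$. Let $\zeta=\rho+s^\gamma$, and let $D=\{\zeta>0\}$ be the
ball of radius $R=(1+s^\gamma)^{1/2}$. On $[s,2s]\times(\R^N\setminus D)$ we
have $\rho\leq-s^\gamma$ and, by \eqref{eq:v},
$w\leq(4\pi s)^{-N/2}e^{-|\rho|/(8s)}$. Therefore
\[
 w\leq Cs\quad\text{on }[s,2s]\times\partial D,\qquad
 \int_{\R^N\setminus D}w(2s,y)\,dy\leq Cs.
\]
Comparison in $[s,2s]\times D$ gives
$w(2s,\cdot)\leq P^D_s[w(s,\cdot)]+Cs$ in $D$. Since $P^D_s$ is symmetric,
\begin{equation}\label{eq:dual}
 \int_D\psi\,w(2s,\cdot)\,dy\leq\int_DP^D_s[\psi]\,w(s,\cdot)\,dy+Cs
 \qquad\text{whenever }0\leq\psi\leq2.
\end{equation}

First take $\psi=1$. For $y\in D$, the ball $D$ lies in a half-space whose
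boundary is at distance $r=R-|y|$ from $y$, and
$r\leq R^2-|y|^2=\zeta(y)$. Comparison with the heat flow in that half-space
gives
\[
 P^D_s[1](y)\leq\int_{-r}^r\frac{e^{-z^2/(4s)}}{\sqrt{4\pi s}}\,dz
 \leq s^{-1/2}\zeta(y).
\]
As $\zeta\leq\rho_++s^\gamma$, this proves \eqref{eq:smoothing}.

Next take $\psi=\zeta$. This function is superharmonic, so
$P^D_s[\zeta]\leq\zeta$. Since $\rho_+\leq\zeta$ in $D$ and $B\subset D$,
\eqref{eq:dual} gives $\int\rho_+w(2s,\cdot)\,dy\leq Q_w(s)+Cs$. Adding
$(2s)^\gamma$ times \eqref{eq:smoothing}, we obtain \eqref{eq:doubling}.
\end{proof}

\subsection{Existence and continuity of the trace}

The linear estimate improves the polynomial bound of Lemma~\ref{lem:layer} in
finitely many steps.

\begin{lemma}\label{lem:mass}
If $u\in\E_\theta$ and $0<s\leq1$, then
\begin{equation}\label{eq:mass}
 I_v(s)\leq Cs^{-1/2},\qquad Q_v(s)\leq C,\qquad
 \int_0^s\!\!\int(v+|\rho|A)\,dy\,d\sigma\leq Cs^{1/3}.
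\end{equation}
\end{lemma}

\begin{proof}
Suppose that $I_v(s)\leq Cs^{-\beta}$ on $(0,1]$, where $\beta>0$ and
$\beta\ne\gamma$. The first identity in \eqref{eq:moments} gives
$\int_s^{2s}\!\int A\,dy\,d\sigma\leq I_v(s)$. Hence, by \eqref{eq:layer},
\begin{equation}\label{eq:dyadic}
 \int_s^{2s}\!\!\int(v+|\rho|A)\,dy\,d\sigma
 \leq\bigl(s+(2s)^\gamma\bigr)I_v(s)+Cs\leq Cs^{\gamma-\beta}
 \qquad\text{for }0<s\leq1.
\end{equation}
Integrate the second identity in \eqref{eq:moments} from $s$ to $1$, and sum
\eqref{eq:dyadic} over dyadic intervals. Since $\beta\neq\gamma$, this gives
$\int\rho v(s,\cdot)\,dy\leq C(1+s^{\gamma-\beta})$. Using \eqref{eq:layer}
again, we get
\begin{equation}\label{eq:Q}
 Q_v(s)=\int\rho v\,dy+\int\rho_-v\,dy+s^\gamma I_v(s)
 \leq C(1+s^{\gamma-\beta}).
\end{equation}
Now \eqref{eq:smoothing} yields
$I_v(2s)\leq C(s^{-1/2}+s^{-(\beta-1/3)})$. So the assumed bound also holds
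with $\beta$ replaced by $\max\{\frac12,\beta-\frac13\}$.

By Lemma~\ref{lem:layer}, we can start from a positive integer $\beta=K$. The
successive exponents are $K,K-\frac13,\dots,1,\frac23,\frac12$, and none of
them equals $\gamma=\frac56$. This proves the first bound in \eqref{eq:mass}.
The second is \eqref{eq:Q} with $\beta=\frac12$. The third follows by summing
\eqref{eq:dyadic}, with $\beta=\frac12$, over the intervals
$[2^{-j}s,2^{1-j}s]$, $j\geq1$.
\end{proof}

These bounds are uniform on $\E_\theta$, so they give both the trace and its
continuity.

\begin{proposition}\label{prop:trace}
For $u\in\E\setminus\{1\}$, the measures $\rho_+v(s,\cdot)\,dy$ converge
weakly, as $s\to0$, to a finite nonnegative measure $\mu_u$ on $\overline B$.
The map $u\mapsto\mu_u$ is continuous on $\E\setminus\{1\}$.
\end{proposition}

\begin{proof}
Let $u\in\E_\theta$ and $\chi\in C_c^\infty(\R^N)$. By \eqref{eq:v},
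\[
 \Bigl|\frac d{ds}\int\chi\rho v\,dy\Bigr|
 =\Bigl|\int\bigl(v\,\Delta(\chi\rho)-\chi\rho A\bigr)\,dy\Bigr|
 \leq C_\chi\int(v+|\rho|A)\,dy.
\]
By \eqref{eq:mass}, $\int\chi\rho v\,dy$ has a limit $\ell_u(\chi)$ as
$s\to0$. By \eqref{eq:layer} and \eqref{eq:mass},
$\int\rho_-v\,dy\leq Cs^{1/3}$. Consequently,
\begin{equation}\label{eq:rate}
 \Bigl|\int\chi\rho_+v(s,\cdot)\,dy-\ell_u(\chi)\Bigr|\leq C_\chi s^{1/3}
 \qquad\text{for }0<s\leq1,
\end{equation}
with $C_\chi$ independent of $u\in\E_\theta$. The measures
$\rho_+v(s,\cdot)\,dy$ are nonnegative, are supported in $\overline B$, and
have mass at most $Q_v(s)\leq C$. As smooth functions are dense in
$C(\overline B)$, they converge weakly to a measure $\mu_u$ of mass at
most~$C$.

Suppose $u_k\to u\ne1$, and choose $\theta\in(u(0,0),1)$. Then
$u_k\in\E_\theta$ for large $k$. For fixed $s$, the transforms satisfy
$v_k(s,\cdot)\to v(s,\cdot)$ uniformly on $\overline B$. So \eqref{eq:rate}
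gives $\limsup_k|\ell_{u_k}(\chi)-\ell_u(\chi)|\leq2C_\chi s^{1/3}$. Letting
$s\to0$, we conclude that $\mu_{u_k}\rightharpoonup\mu_u$.
\end{proof}

With $T=1/(4s)$ we have
$v(s,y)\,dy=(4\pi T)^{-N/2}e^{T-|x|^2/(4T)}u(-T,x)\,dx$. Thus $\mu_u$ is the
measure in \eqref{eq:mu}.

\subsection{The trace determines the solution}

We now prove a comparison principle for traces. The Dirichlet heat flow in
$B$ turns a weak inequality at $s=0$ into a weighted $L^1$ estimate, and
Lemma~\ref{lem:linear} propagates that estimate.

\begin{proposition}\label{prop:comparison}
If $u,\tilde u\in\E\setminus\{1\}$ and $\mu_u\leq\mu_{\tilde u}$, then
$u\leq\tilde u$. In particular, the map $u\mapsto\mu_u$ is injective.
\end{proposition}

\begin{proof}
Choose $\theta$ with $u,\tilde u\in\E_\theta$. Let $v,A$ and
$\tilde v,\tilde A$ be the corresponding functions in \eqref{eq:v}, and put
$d=v-\tilde v$ and $w=d_+$.

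\emph{Step 1: the boundary values of $v$ are integrable.}
Green's formula in $B$ gives
\[
 2\int_{\partial B}v\,dS
 =\frac d{ds}\int_B\rho v\,dy+\int_B(2Nv+\rho A)\,dy.
\]
By \eqref{eq:mass}, the integral of the right side over $(s,1)$ is bounded
independently of $s$. So $v$ is integrable on $(0,1)\times\partial B$. Using
also \eqref{eq:mass} for $\tilde u$, we see that
\[
 \varepsilon(s):=\int_0^s\Bigl(\int_B\rho\tilde A\,dy
 +2\int_{\partial B}v\,dS\Bigr)d\sigma\to0\qquad\text{as }s\to0.
\]

\emph{Step 2: $Q_w(s)\to0$ as $s\to0$.}
Fix $s\in(0,1]$ and $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq\rho$. The
function $\psi(\sigma,\cdot)=P^B_{s-\sigma}[\chi]$ is smooth on
$[0,s]\times\overline B$, vanishes on $\partial B$, and solves
$\psi_\sigma+\Delta\psi=0$. Since $\rho$ is superharmonic,
$0\leq\psi\leq\rho$. Hence the outer normal derivative satisfies
$0\leq-\partial_n\psi\leq2$. By Green's formula,
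\begin{equation}\label{eq:green}
 \frac d{d\sigma}\int_B\psi d\,dy
 =\int_B(\tilde A-A)\psi\,dy-\int_{\partial B}d\,\partial_n\psi\,dS
 \leq\int_B\rho\tilde A\,dy+2\int_{\partial B}v\,dS.
\end{equation}
The quotient $\psi/\rho$ extends to a nonnegative continuous function on
$[0,s]\times\overline B$. So Proposition~\ref{prop:trace} gives
\[
 \lim_{\sigma\to0}\int_B\psi d\,dy
 =\int_{\overline B}\frac{\psi(0,\cdot)}\rho\,d\mu_u
 -\int_{\overline B}\frac{\psi(0,\cdot)}\rho\,d\mu_{\tilde u}\leq0.
\]
Integrating \eqref{eq:green} over $(0,s)$, we get
$\int_B\chi\,d(s,\cdot)\,dy\leq\varepsilon(s)$. The supremum over $\chi$ of
the left side is $\int\rho_+w(s,\cdot)\,dy$. Since $w\leq v$,
\eqref{eq:mass} now gives $Q_w(s)\leq\varepsilon(s)+Cs^{1/3}\to0$.

\emph{Step 3: conclusion.}
Iterate \eqref{eq:doubling} from time $2^{-n}s$ to time $s\leq1$. The product
$\prod_{j\geq1}(1+2\cdot2^{-j/3})$ converges, so
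\[
 Q_w(s)\leq CQ_w(2^{-n}s)+Cs\qquad\text{for all }n\geq1.
\]
Letting $n\to\infty$ gives $Q_w(s)\leq Cs$. Hence
$I_w(s)\leq s^{-\gamma}Q_w(s)\to0$ as $s\to0$. But $I_w$ is nonnegative and
nonincreasing, so $w\equiv0$. Thus $u\leq\tilde u$ for $t<0$, and then for
all $t$ by the comparison principle.
\end{proof}

\section{The Hamel--Nadirashvili closure theorem}\label{sec:closure}

It remains to show that the solutions $u_\vartheta$ realize a dense set of
traces, and that they cannot tend to the constant $1$ while their traces stay
bounded. Compactness and injectivity then finish the proof. In this section,
$\vartheta$ and $\vartheta_k$ always denote measures of the form
\eqref{eq:atomic}.

\subsection{Traces of finite mixtures of fronts}

For $\xi\in\R^N$, let $e_\xi(t,x)=e^{\xi\cdot x+(1+|\xi|^2)t}$. Completing
the square shows that the transform of $e_\xi$ is $G_s(y-\xi)$. Since
$c\lambda(c)=1+\lambda(c)^2$, the upper barrier in \eqref{eq:barriers} is
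\begin{equation}\label{eq:upper}
 \overline u_\vartheta=\sum_{i=1}^mb_ie_{\xi_i},\qquad
 \xi_i=\lambda(c_i)\nu_i\in B\setminus\{0\},\qquad b_i=a_iM^{|\xi_i|^2}.
\end{equation}
In particular, $u_\vartheta(t,0)\to0$ as $t\to-\infty$, so
$u_\vartheta\neq1$.

\begin{lemma}\label{lem:atomic}
The trace of $u_\vartheta$ is $\sum_ib_i\rho(\xi_i)\delta_{\xi_i}$. Every
nonzero finite positive combination of Dirac masses in $B\setminus\{0\}$ is
the trace of some $u_\vartheta$.
\end{lemma}

\begin{proof}
By \eqref{eq:squeeze}, the transform $v$ of $u_\vartheta$ satisfies
\[
 \sum_ib_i\,r_i(s,y)\,G_s(y-\xi_i)\leq v(s,y)\leq\sum_ib_i\,G_s(y-\xi_i),
\]
where $r_i=e^{-\lambda(c_i)z_i}\phi_{c_i}(z_i)\in(0,1]$. At the point
$y=\xi_i+\sqrt s\,\eta$, with $\eta\in\R^N$ fixed,
\[
 \lambda(c_i)z_i=-\frac{\rho(\xi_i)}{4s}+\frac{\xi_i\cdot\eta}{2\sqrt s}
 +(1+|\xi_i|^2)\ln M\to-\infty\qquad\text{as }s\to0.
\]
So $r_i\to1$ there, by \eqref{eq:tail}. By dominated convergence in $\eta$,
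the difference of the two bounds on $v$ tends to $0$ in $L^1(\R^N)$. This
gives the trace.

Conversely, let $b_i>0$ and $\xi_i\in B\setminus\{0\}$ be given. Put
$\nu_i=\xi_i/|\xi_i|$ and $c_i=|\xi_i|+|\xi_i|^{-1}>2$. Let $M>0$ solve
$\sum_ib_iM^{-1-|\xi_i|^2}=1$, and put $a_i=b_iM^{-|\xi_i|^2}$. Then
$\sum_ia_i=M$, and \eqref{eq:upper} holds. As $\rho(\xi_i)>0$, the masses
$b_i\rho(\xi_i)$ can be prescribed freely.
\end{proof}

A time shift and the injectivity of the trace now exclude the limit $1$.

\begin{lemma}\label{lem:proper}
If the traces of $u_k=u_{\vartheta_k}$ have bounded masses, then no
subsequence of $(u_k)$ converges to $1$.
\end{lemma}

\begin{proof}
Suppose that $u_k\to1$ along a subsequence. Since $u_k(t,0)\to0$ as
$t\to-\infty$, for large $k$ there is $\tau_k<0$ with $u_k(\tau_k,0)=\frac12$.
Necessarily $\tau_k\to-\infty$. By \eqref{eq:squeeze} and \eqref{eq:upper},
the solutions $\hat u_k(t,x)=u_k(t+\tau_k,x)$ satisfy
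$\hat u_k\leq e^{\tau_k}\overline u_{\vartheta_k}$. Taking transforms and
using Lemma~\ref{lem:atomic}, we get
$\mu_{\hat u_k}\leq e^{\tau_k}\mu_{u_k}\rightharpoonup0$. By (F1), a
subsequence of $(\hat u_k)$ converges to some $\hat u\in\E$ with
$\hat u(0,0)=\frac12$. Proposition~\ref{prop:trace} gives
$\mu_{\hat u}=0$, which is the trace of the solution $0$. Then
Proposition~\ref{prop:comparison} gives $\hat u=0$, a contradiction.
\end{proof}

\subsection{Proof of the closure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $\mu$ be any finite nonnegative measure on $\overline B$. It is the weak
limit of nonzero finite positive combinations $\mu_k$ of Dirac masses in
$B\setminus\{0\}$, because that set is dense in $\overline B$. By
Lemma~\ref{lem:atomic}, $\mu_k$ is the trace of some $u_{\vartheta_k}$. By
(F1), every subsequence of $(u_{\vartheta_k})$ has a limit point in $\E$. By
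Lemma~\ref{lem:proper}, no limit point equals $1$. By
Proposition~\ref{prop:trace}, every limit point has trace $\mu$. By
Proposition~\ref{prop:comparison}, there is only one solution with this
trace. We have proved:
\begin{equation}\label{eq:final}
 \begin{gathered}
 \text{$\mu$ is the trace of exactly one $u\in\E\setminus\{1\}$,}\\
 \text{and }u_{\vartheta_k}\to u\text{ in }C^{1,2}_{\loc}(\R\times\R^N).
 \end{gathered}
\end{equation}
For $u\in\E\setminus\{1\}$, apply \eqref{eq:final} with $\mu=\mu_u$. For
$u\equiv1$, take $\vartheta_k=e^k\delta_{(\nu,c)}$ with any $\nu\in\Sph$ and
$c>2$. Then $u_{\vartheta_k}=\phi_c(x\cdot\nu+c(t+k))\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The trace exists and is continuous by Proposition~\ref{prop:trace}, and it is
bijective by \eqref{eq:final}. The statement about order follows from
\eqref{eq:mu} and Proposition~\ref{prop:comparison}.

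Both spaces are metrizable, so it remains to show that
$\mu_{u_k}\rightharpoonup\mu_u$ implies $u_k\to u$. By
Theorem~\ref{thm:closure} and Proposition~\ref{prop:trace}, we can choose
$\vartheta_k$ such that
\[
 |u_{\vartheta_k}-u_k|\leq\frac1k\quad\text{for }|t|,|x|\leq k,\qquad
 \mu_{u_{\vartheta_k}}(\overline B)\leq\mu_{u_k}(\overline B)+1.
\]
By Lemma~\ref{lem:proper}, no subsequence of $(u_k)$ tends to $1$. Every
limit point of $(u_k)$ therefore has trace $\mu_u$ and equals $u$. By (F1),
$u_k\to u$.
\end{proof}

\begin{remark}\label{rem:examples}
(a) In \cite{GWZ}, a finite mixture is also described as an entire solution
$U$ lying between the maximum and the sum of finitely many fronts. Take the
fronts $\phi_{c_i}(x\cdot\nu_i+c_it+\lambda(c_i)^{-1}\ln b_i)$, with the
notation of \eqref{eq:upper} and with distinct $\xi_i$. By
Lemma~\ref{lem:atomic} with $m=1$, their traces are
$b_i\rho(\xi_i)\delta_{\xi_i}$. By \eqref{eq:mu}, $\mu_U$ dominates each of
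these measures and is dominated by their sum, so it equals their sum. Hence
$U=u_\vartheta$, and Theorem~\ref{thm:closure} holds in that description too.

(b) Critical fronts correspond to points of $\partial B$. Normalize the
critical profile by $\phi_2(z)=(-z+O(1))e^z$ as $z\to-\infty$. At
$y=\nu+\sqrt s\,\eta$, the transform $v$ of $\phi_2(x\cdot\nu+2t)$ satisfies
\[
 v\,dy=\Bigl(\frac{(\eta\cdot\nu)_-}{2\sqrt s}+O(1)\Bigr)G_1(\eta)\,d\eta,
 \qquad \rho=-2\sqrt s\,\eta\cdot\nu-s|\eta|^2.
\]
Since $\int(\eta\cdot\nu)_-^2\,G_1(\eta)\,d\eta=1$, the trace of this front
is $\delta_\nu$. The formula also shows that the exponent $\frac12$ in
\eqref{eq:mass} is sharp.
\end{remark}

\end{document}
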